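\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\seq}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\title{Growth thresholds for tame sets of natural numbers}
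\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp bounds on the growth of sets definable in tame expansions of the integers. First, in any NIP expansion of Presburger arithmetic $(\Z,+,<)$, a definable set with no $k$-term arithmetic progression in $\{1,\ldots,N\}^d$ has at most $(k\log N)^C$ points there, where $C$ depends only on the defining formula. So long progressions are the only source of more than polylogarithmic growth. Second, if $A\seq\N$ and $(\Z,+,A)$ is stable, then no sumset of $A$ contains arbitrarily long progressions. This answers a question of Conant. Finally, if $A\seq\N$ and $(\Z,+,A)$ is superstable, then $A$ has at most $n^{o(1)}$ elements below $n$, and no smaller bound is valid.
\end{abstract}

\maketitle

\section{Introduction}

Expansions of $(\Z,+)$ by a set $A\seq\N$ tend to be tame when $A$ is thin and wild when $A$ is thick. Write $\cZ_A=(\Z,+,A)$, $[n]=\{1,\ldots,n\}$, and $A(n)=|A\cap[n]|$. Palac\'{i}n and Sklinos \cite{PaSk} and Poizat \cite{PoZ} showed that $\cZ_A$ is superstable when $A$ consists of the powers of an integer. Conant \cite{CoSS} extended this to all geometrically sparse sets, which satisfy $A(n)=O(\log n)$. Further stable examples come from finitely generated multiplicative monoids \cite{CoMS}, linear recurrences \cite{CoLa}, and graphs coded on the factorials \cite{CDHJR}, and these also have polylogarithmic growth. The necessary condition given in \cite{CoSS}, by an argument of Goldbring, is far weaker: if $\cZ_A$ is stable then every sumset of $A$ has upper Banach density zero.

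There is a parallel story for Presburger arithmetic $(\Z,+,<)$. This structure has no proper strongly dependent expansions, by a theorem of Dolich and Goodrick \cite{DoGo}, so the natural notion of tameness is NIP. Lambotte and Point \cite{LaPo} proved NIP for expansions by a class of sequences of at least exponential growth, and Tong \cite{Tong} and Okura \cite{Okura} strengthened this to distality. To our knowledge, no quantitative restriction has been established for definable sets in an arbitrary NIP expansion. In both settings, the following problem is basic.

\begin{problem}
How fast can a set of natural numbers grow if it is definable in a tame expansion of the integers?
\end{problem}

Presburger arithmetic already defines large sets, such as intervals and residue classes, and these contain long arithmetic progressions. Our main result says that in an NIP expansion there is no other way to be large. Given $X\seq\Z^d$, let $\ap(X)$ be the supremum of all $k$ such that $X$ contains $x,x+q,\ldots,x+(k-1)q$ for some $x$ and some $q\neq0$. A \emph{definable family} is the collection of sets defined by the instances of one formula. Logarithms are to base $2$.

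\begin{alphatheorem}\label{A:NIP}
Let $\cZ$ be an NIP expansion of $(\Z,+,<)$, and let $\cF$ be a definable family of subsets of $\Z^d$. There is a constant $C$ such that, if $N\geq4$ and $X$ is the intersection of a member of $\cF$ with a translate of $[N]^d$, then
\[
|X|\leq\big(\ap(X)\log N\big)^C.
\]
\end{alphatheorem}

This is a form of Szemer\'edi's theorem with a polylogarithmic threshold. For comparison, an arbitrary subset of $[N]$ with no three-term progression can have $N^{1-o(1)}$ elements \cite{Behrend}. If $(\Z,+,<,A)$ is NIP and $A$ is infinite with $\ap(A)<\infty$, then the $n$th element of $A$ is eventually at least $\exp(n^c)$ for some $c>0$. Thus rapid growth, a hypothesis in the known constructions, is also necessary. For instance, \emph{every} set of primes, and every set of squares, of more than polylogarithmic growth gives the independence property. The bound in Theorem \ref{A:NIP} is best possible apart from the value of $C$, and $C$ must depend on $\cF$ (Example \ref{ex:sharp}).

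We then remove the ordering. In a stable expansion, subsets of $\N$ cannot contain long progressions at all.

\begin{alphatheorem}\label{A:AP}
Suppose $A\seq\N$ and the relation $x+y\in A$ on $\Z$ is stable. Then $\ap(A)<\infty$. Hence, if $\cZ_A$ is stable, no subset of $\N$ definable in $\cZ_A$ contains arbitrarily long arithmetic progressions.
\end{alphatheorem}

Applied to sumsets of $A$, this gives a positive answer to \cite[Question 8.6]{CoSS}. Together, the two theorems show that $A$ has polylogarithmic growth whenever $\cZ_A$ is stable and $(\Z,+,<,A)$ is NIP. Without the second assumption the threshold moves, and we locate it exactly in the superstable case. Let $k(B)$ denote the $k$-fold sumset of $B$.

\begin{alphatheorem}\label{A:SS}$~$
\begin{enumerate}[$(a)$]
\item Suppose $A\seq\N$ and $\cZ_A$ is superstable. For every $C>0$ there is $k$ such that $|k(B)|\geq|B|^C$ for all finite $B\seq A$. In particular, $A(n)\leq n^{o(1)}$.
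\item For any function $f$ with $f(n)\leq n^{o(1)}$, there is $A\seq\N$ such that $\cZ_A$ is superstable of $U$-rank $\omega$ and $A(n)\geq f(n)$ for all sufficiently large $n$.
\end{enumerate}
\end{alphatheorem}

We do not know whether part $(a)$ holds when $\cZ_A$ is only assumed to be stable (Question \ref{ques:stable}).

The proof of Theorem \ref{A:NIP} occupies Sections \ref{sec:sep} through \ref{sec:NIP}. In Section \ref{sec:sep}, we show that a definable family cannot contain nearly dense, well separated sets at many different scales. In Section \ref{sec:approx}, we find inside any large definable set a definable piece which lies close to an arithmetic progression. Rounding to this progression makes addition of indices definable on the piece. In Section \ref{sec:NIP}, we show that the rounding errors are affine on a long subprogression, since otherwise their differences would produce the sets ruled out in Section \ref{sec:sep}. Theorems \ref{A:AP} and \ref{A:SS} are proved in Sections \ref{sec:AP} and \ref{sec:SS}.

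The closest precedents for Theorem \ref{A:NIP} concern the real line. Hieronymi and Miller \cite{HiMi} and Walsberg \cite{Wals} bound metric dimensions of definable sets in tame expansions of the real field and of the ordered real vector space, respectively. Those structures have dilations by all real scalars, which are not available here. The idea of extracting independence from nested scales appears in work of Hieronymi and Walsberg \cite{HiWa}. Definable comparison of local patterns was used by Michaux and Villemaire \cite{MiVi}, and finite differences are a familiar tool in undecidability proofs (see, e.g., \cite{BrKo}). Our notion of largeness is positivity of Hrushovski's coarse dimension \cite{Hr}. In Section \ref{sec:SS} we minimize a rank over large sets, as Chernikov and Starchenko \cite{ChSt} do for stable graphs.

\section{Preliminaries on ultrapowers of the integers}\label{sec:pre}

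Fix a nonprincipal ultrafilter on $\N$. We write $\Z^*$, $\R^*$, $A^*$, and $\cZ^*$ for ultrapowers. Once an expansion $\cZ$ of $(\Z,+)$ is fixed, \emph{definable} means definable with parameters in $\cZ^*$. Relations are \emph{uniformly definable} if they are instances of a single formula. Definable sets are internal, and bounded internal sets are hyperfinite. A hyperfinite set $X$ has a cardinality $|X|\in\N^*$, and finite counting arguments apply to it by transfer.

Intervals are intervals in $\Z^*$. We allow their endpoints, and other bounds in inequalities between integers, to lie in $\R^*$. In the presence of the ordering this has no effect on uniform definability, since the bounds can be rounded. The letters $\epsilon,\eta,\kappa,\rho$ always denote standard positive reals.

In each argument, size is measured against a fixed infinite $T\in\N^*$.

\begin{definition}
A nonnegative $u\in\R^*$ is \textbf{large} if $u\geq T^\epsilon$ for some $\epsilon$, and is \textbf{small} otherwise. A hyperfinite set is large or small according to its cardinality.
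\end{definition}

Small numbers are closed under sums and products, and a large number divided by a positive small number is large. So an internal function from a large set to a small set has a large fiber. This is what we mean by the pigeonhole principle.

Sets $S_1,\ldots,S_m$ are \textbf{independent on} a set $J$ if each of the $2^m$ patterns of membership in $S_1,\ldots,S_m$ is realized by an element of $J$. We use NIP through the following fact, whose second part is the Sauer--Shelah lemma (see \cite[Chapters 2 and 6]{Simon}).

\begin{fact}\label{fact:NIP}
Suppose $\cZ$ is NIP.
\begin{enumerate}[$(a)$]
\item For each definable family there is $m\in\N$ such that no $m$ members of the family are independent on any set.
\item For each formula $\varphi(x;\bar y)$ there is $V\in\N$ with the following property. If $E$ is a hyperfinite set of at most $n$ parameter tuples, where $n\geq2$, then there are at most $n^V$ sets of the form $\{\bar e\in E:\cZ^*\models\varphi(a;\bar e)\}$.
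\end{enumerate}
\end{fact}

\begin{definition}
Let $X\seq\Z^*$ be hyperfinite and fix $r>0$.
\begin{enumerate}
\item $X$ is \textbf{$r$-separated} if distinct elements of $X$ differ by at least $r$.
\item An \textbf{$r$-cluster} of $X$ is a maximal set of consecutive elements of $X$ in which successive elements differ by at most $r$.
\end{enumerate}
\end{definition}

\section{Separated sets in NIP expansions}\label{sec:sep}

In Sections \ref{sec:sep} through \ref{sec:NIP}, $\cZ$ is an NIP expansion of $(\Z,+,<)$.

A $g$-separated set of diameter $gL$ has at most $L+1$ elements. The next lemma says that a member of a definable family cannot come close to this size if its separation exceeds $g$ by a large factor.

\begin{lemma}\label{lem:sep}
Fix $g\geq1$, a large $L$, and a definable family $\cF$ of subsets of $\Z^*$. There is $\eta$ such that no $Z\in\cF$ has all of the following properties:
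\begin{enumerate}[$(i)$]
\item $\diam Z\leq gL$,
\item $|Z|\geq LT^{-\eta}$, and
\item $Z$ is $gR$-separated for some large $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not, and fix a standard $m\geq 1$. Choose $\eta_m$ with $L\geq T^{3\eta_m}$. For $i=m,\ldots,1$ in turn, choose $Z_i\in\cF$ and $\rho_i$ such that $\diam Z_i\leq gL$, $|Z_i|\geq LT^{-\eta_i}$, and $Z_i$ is $gT^{\rho_i}$-separated, and then choose $\eta_{i-1}$ with
\[
3\eta_{i-1}<\min\{\eta_i,\rho_i\}.
\]
We construct sets $S_1,\ldots,S_m$ of the form $S_i=Z_i+[u_i,v_i]$, and internal families $\cG_0,\ldots,\cG_m$. The family $\cG_i$ will consist of at least $LT^{-2\eta_i}$ pairwise disjoint subintervals of $[0,gL]$, each with at least $g$ elements, and $S_1,\ldots,S_i$ will be independent on each of them. Since the sets $Z+[u,v]$ with $Z\in\cF$ form a definable family, and $m$ is arbitrary, this will contradict Fact \ref{fact:NIP}$(a)$.

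For $\cG_0$, take consecutive intervals with $\lceil g\rceil$ elements. Suppose $\cG_i$ is given, where $i<m$, and let $n=|\cG_i|$, which is infinite. Group the intervals into $\lfloor n/3\rfloor$ triples $J<J'<J''$ of consecutive members of $\cG_i$. The convex hulls of these triples are disjoint. Hence at least $n/7$ of the hulls have diameter at most
\[
\ell:=6gL/n\leq6gT^{2\eta_i}.
\]
We discard the other triples.

Let $Z=Z_{i+1}$. For each triple and each $z\in Z$, at least $g$ integers $u$ satisfy $z+u\in J'$. In total, at most $3gL$ integers $u$ are such that $Z+u$ meets $[0,gL]$. So for some $u$ there are at least $n|Z|/(21L)$ pairs consisting of a triple and a point $z\in Z$ with $z+u\in J'$. Distinct points of $Z$ differ by more than $2\ell$, so no triple occurs in two of these pairs. For the same reason, the set $S_{i+1}=Z+[u,u+\ell]$ contains $J''$ and is disjoint from $J$, for every triple that occurs. Thus $S_1,\ldots,S_{i+1}$ are independent on the hull of such a triple. Let $\cG_{i+1}$ consist of these hulls. Then
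\[
|\cG_{i+1}|\geq\tfrac1{21}LT^{-2\eta_i-\eta_{i+1}}\geq LT^{-2\eta_{i+1}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:runs}
Fix $g$, $L$, and $\cF$ as in Lemma \ref{lem:sep}. There is $\eta$ such that any $Z\in\cF$ with $\diam Z\leq gL$ and $|Z|\geq LT^{-\eta}$ has a large $gR$-cluster for some small $R\geq1$.
\end{corollary}
\begin{proof}
For $Z\in\cF$ and $r\in\N^*$, let $Z^r=\{z\in Z:Z\cap(z,z+r]=\emptyset\}$. These sets form a definable family. Choose $\eta$ so that Lemma \ref{lem:sep} holds for this family with exponent $2\eta$, and so that $L>T^{2\eta}$.

Given $Z$ as in the statement, let $r$ be least such that $|Z^r|<LT^{-2\eta}$. It exists because $|Z^r|=1$ for $r\geq gL$, and it is positive because $Z^0=Z$. The set $Z^{r-1}$ is $r$-separated and has at least $LT^{-2\eta}$ elements, so $r/g$ is small. The number of $r$-clusters of $Z$ is $|Z^r|$, so one of them has at least $T^\eta$ elements. Take $R=\max\{1,r/g\}$.
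\end{proof}

\section{Approximate progressions}\label{sec:approx}

In this section, we fix $N\in\N^*$ such that $\log N$ is small, and a large definable set $X\seq[N]$. The assumption on $N$ allows us to apply the pigeonhole principle to the order of magnitude of a distance.

\begin{lemma}\label{lem:cluster}
For some integer $r\geq1$, $X$ has an $r$-cluster $K$ such that $\diam(K)/r$ is large.
\end{lemma}
\begin{proof}
Suppose not. The ratio $\diam(K)/r$ attains a maximum over all $r\in[N]$ and all $r$-clusters $K$, and it is less than $1$ when $r>N$. So there is a small $B\geq1$ such that, for every $r$, all $r$-clusters have diameter at most $Br$. For $x\in X$, let $c_r(x)$ be the least element of the $r$-cluster of $x$. The sets
\[
S(r,t)=\{x\in X:x-c_r(x)\leq t\}
\]
form a definable family. By induction on $m\in\N$, we find members $S_1,\ldots,S_m$ of this family and a large internal family $\cG$ of disjoint subintervals of $[N]$, with endpoints in $X$, such that $S_1,\ldots,S_m$ are independent on $J\cap X$ for all $J\in\cG$. This contradicts Fact \ref{fact:NIP}$(a)$.

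For $m=0$, take the singletons of $X$. Suppose we have $S_1,\ldots,S_m$ and $\cG$. By the pigeonhole principle, we may assume that there is a power of two $\ell$ such that $\ell\leq|J|<2\ell$ for all $J\in\cG$. List $\cG$ as $J_1<J_2<\cdots$, and consider the pairs $(J,J')=(J_{3i-2},J_{3i})$. They have disjoint convex hulls, and $\min J'-\max J>\ell$. After passing to a large set of pairs, there is a single power of two $r\geq\ell$ such that
\[
r\leq\min J'-\max J<2r.
\]

The hull of such a pair has diameter less than $6r$, so its intersection with $X$ lies in one $6r$-cluster. Let $c$ be the least element of that cluster. Let $t$ be the least nonnegative multiple of $r$ with $c+t\geq\max J$. Then $c+t<\min J'$ and $t/r\leq6B+1$. Since $B$ is small, a large set of pairs give the same $t$. For these pairs, $S_{m+1}:=S(6r,t)$ contains $J\cap X$ and is disjoint from $J'$. Their hulls form the required family.
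\end{proof}

\begin{corollary}\label{cor:net}
There are $g\geq1$, a large $L$, and a nonempty definable $g$-separated set $Y\seq X$ such that $\diam Y\leq gL$ and $L/|Y|$ is small.
\end{corollary}
\begin{proof}
Let $r$ and $K$ be as in Lemma \ref{lem:cluster}, and set $D=\diam K$. The gaps between successive elements of $K$ have total length $D$. So, for some power of two $g\leq r$, the gaps with length in $[g,2g)$ have total length at least $D/(1+\log N)$. Let $Y$ be the set of their left endpoints, and let $L=D/g$. Then $|Y|\geq L/(2+2\log N)$.
\end{proof}

The next step uses the Sauer--Shelah lemma to find many points at which $Y$ looks almost the same. By Corollary \ref{cor:runs}, many of these points are close together, and this forces $Y$ to be locally almost periodic.

\begin{proposition}\label{prop:approx}
There are a large $M\in\N^*$, an internal set $S\seq[0,M]$ with $0\in S$ and $M/|S|$ small, a definable set $\Pi\seq X$ with an internal enumeration $(\pi_i)_{i\in S}$, and $\lambda\in\R^*$ with $\lambda\geq1$, such that
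\[
|\pi_i-\pi_0-i\lambda|\leq\lambda/100\quad\text{for all }i\in S.
\]
\end{proposition}
\begin{proof}
Take $Y$, $g$, and $L$ from Corollary \ref{cor:net}, and list $Y$ as $y_0<y_1<\cdots$. Call $y,y'\in Y$ \emph{$(w,\tau)$-similar} if each element of $(Y-y)\cap[0,w]$ is within $\tau$ of an element of $Y-y'$, and the same holds with $y$ and $y'$ exchanged. The sets
\[
\{y\in Y:y\text{ and }y'\text{ are $(w,\tau)$-similar}\}
\]
form a definable family as $y'$, $w$, and $\tau$ vary. Let $\eta$ be given by Corollary \ref{cor:runs} for this family and our $g$ and $L$.

For $\kappa$ to be chosen, set $\ell=\lceil T^\kappa\rceil$, $w=g\ell$, and $\tau=g/\ell$. Assign to $y\in Y$ the set of $j\in[0,\ell^2]$ such that $Y-y$ meets $[j\tau,(j+1)\tau)$. By Fact \ref{fact:NIP}$(b)$, at most $(\ell^2+1)^V$ sets occur, where $V\in\N$ does not depend on $\kappa$. Points assigned the same set are $(w,\tau)$-similar. Choose $\kappa$ with $2\kappa V<\eta$. Then, for some $y'$, the set $Z$ of points $(w,\tau)$-similar to $y'$ has at least $LT^{-\eta}$ elements.

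\medskip
\noindent\emph{Claim}: Suppose $y_a,y_b\in Z$, $i\geq0$, and $y_{a+i}-y_a\leq w/2$. Then $y_{b+i}$ exists and
\[
|(y_{a+i}-y_a)-(y_{b+i}-y_b)|\leq2\tau.
\]

\noindent\emph{Proof}: The set $Y-y'$ has no element in $[-\tau,0)$, since $\tau<g$. Comparing through $y'$, we see that $y_a$ and $y_b$ are $(w-\tau,2\tau)$-similar. Write $e_i=y_{a+i}-y_a$ and $e'_i=y_{b+i}-y_b$, and use internal induction on $i$. Suppose $|e_i-e'_i|\leq2\tau$ and $e_{i+1}\leq w/2$. Some $e'_j$ is within $2\tau$ of $e_{i+1}$, and $j>i$ because $4\tau<g$. Then $e'_{i+1}\leq e'_j\leq w-\tau$, so some $e_k$ is within $2\tau$ of $e'_{i+1}$, and likewise $k>i$. Hence $e_{i+1}-2\tau\leq e_k-2\tau\leq e'_{i+1}\leq e'_j\leq e_{i+1}+2\tau$. \hfill$\dashv$
\medskip

By the choice of $\eta$, there are consecutive elements $y_{a_0}<\cdots<y_{a_n}$ of $Z$, with $n$ large, whose successive differences are at most $gR$ for some small $R\geq1$. After shortening this list, we may assume $n\leq\sqrt\ell$. For $j<n$, put
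\[
k_j=a_{j+1}-a_j\quad\text{and}\quad p_j=y_{a_{j+1}}-y_{a_j}.
\]
Then $gk_j\leq p_j\leq gR$, so $k_j\leq R$. Applying the claim to $y_{a_j}$ and $y_{a_{j+1}}$ with $i=tk_j$, we find by induction on $t\leq R$ that $y_{a_j+tk_j}$ exists and
\begin{equation}\label{eq:period}
|y_{a_j+tk_j}-y_{a_j}-tp_j|\leq2\tau t.
\end{equation}
The claim applies throughout because the distances involved are at most $2gR^2\leq w/2$.

Now apply the claim to $y_{a_0}$ and $y_{a_j}$ with $i=k_0k_j$, and estimate both distances using \eqref{eq:period}. This gives
\[
|k_0p_j-k_jp_0|\leq2\tau(k_0+k_j+1)\leq6\tau R.
\]
Set $\lambda=p_0/k_0\geq g$. Then $|p_j-k_j\lambda|\leq6\tau R$ for all $j<n$. By summing, we obtain
\[
|y_{a_j}-y_{a_0}-(a_j-a_0)\lambda|\leq6\tau Rn\leq6gR/\sqrt\ell\leq\lambda/100
\]
for all $j\leq n$. Let $S=\{a_j-a_0:j\leq n\}$, $M=a_n-a_0$, and $\pi_i=y_{a_0+i}$. Then $n\leq M\leq Rn$, and $\Pi=Z\cap[y_{a_0},y_{a_n}]$ is definable.
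\end{proof}

\section{Large NIP sets contain long progressions}\label{sec:NIP}

We keep the notation of Proposition \ref{prop:approx}. Call a relation on $S$ definable if the corresponding relation on $\Pi$ is definable. For $i,j,i',j'\in S$ and $h\in\Z^*$, we have
\begin{align}
i-j=i'-j'&\iff|(\pi_i-\pi_j)-(\pi_{i'}-\pi_{j'})|\leq\lambda/2,\label{eq:add}\\
i-j\leq h&\iff\pi_i-\pi_j\leq(h+\tfrac12)\lambda.\label{eq:shift}
\end{align}
So the relation in \eqref{eq:add} is definable. The relations in \eqref{eq:shift} are uniformly definable as $h$ varies, and hence so are the relations $i-j=h$. We write $\Delta_hF(i)=F(i+h)-F(i)$ and $\Delta=\Delta_1$.

\subsection{Definable functions are affine on long progressions}

Fix a definable function from $\Pi$ to $[N]^d$, and let $F(i)$ be its value at $\pi_i$. We first find a definable progression on which the second and third differences of $F$ have constant sign. Its common difference is not known in advance, so we record the signs for many differences at once.

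\begin{lemma}\label{lem:signs}
There is a definable progression $P=\{i+tq:0\leq t\leq n\}\seq S$, with $q\geq1$ and $n$ large, such that each coordinate $G$ of $t\mapsto F(i+tq)$ has the following property: the signs of $\Delta^2G(t)$ and $\Delta^3G(t)$, taken in $\{-1,0,1\}$, are constant for $0\leq t\leq n-3$.
\end{lemma}
\begin{proof}
Let $i\in S$ and $h\geq1$. If $i+h,i+2h,i+3h\in S$, let $\sigma(i,h)\in\{-1,0,1\}^{2d}$ list the signs of the coordinates of $\Delta_h^2F(i)$ and $\Delta_h^3F(i)$. Otherwise let $\sigma(i,h)=\star$. Given $H\geq2$, define the \emph{letter} at $i\in S$ to be
\[
w_H(i)=(\sigma(i,h))_{1\leq h\leq H}.
\]
For $i\notin S$, let $w_H(i)$ be a blank symbol. For $i,j\in S$, write $i\equiv_{H,b}j$ if $w_H(i+u)=w_H(j+u)$ for all $0\leq u\leq b$.

These equivalence relations are uniformly definable as $H$ and $b$ vary. Indeed, to compare two letters at $i,j\in S$, we need only consider $h$ such that $i+h$ or $j+h$ lies in $S$. By \eqref{eq:add} and \eqref{eq:shift}, the quantifier over $h$ can then be replaced by quantifiers over $S$. The same applies to the quantifier over $u$. Let $\eta$ be given by Corollary \ref{cor:runs}, with $g=\lambda$ and $L=M+1$, for a definable family containing all classes of all these relations, viewed as subsets of $\Pi$.

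The $\equiv_{H,H}$-class of $i$ is determined by the truth values of the statements ``$i+u\in S$'' and ``$i+u\in S$ and $\sigma(i+u,h)=s$'', for $u,h\leq H$ and $s\in\{-1,0,1\}^{2d}$. These are instances of finitely many formulas. By Fact \ref{fact:NIP}$(b)$, there are at most $H^V$ classes, for some $V\in\N$ independent of $H$. Take $H=\lceil T^\kappa\rceil$ with $\kappa V<\eta$. Then some class has at least $(M+1)T^{-\eta}$ elements, and so contains points $i<j$ with $j-i$ small.

The word $W=w_H(i)w_H(i+1)\cdots w_H(i+H)$ has period $j-i$. So its least period $q$ is small, and in particular $q\leq H$. Consider the definable set
\[
P=\{i'\in S:0\leq i'-i\leq H-q\text{ and }i'\equiv_{H,q}i\}.
\]
It contains $i+p$ whenever $p\in[0,H-q]$ is a multiple of $q$. Conversely, suppose $i+p\in P$. The $q$-periodic word on $\Z^*$ extending $W$ agrees with its shift by $p$ at $q$ consecutive positions, and hence everywhere. So $\gcd(p,q)$ is a period of $W$, and $q$ divides $p$. Thus $P=\{i+tq:0\leq t\leq n\}$, where $n=\lfloor H/q\rfloor-1$ is large. All points of $P$ have the same letter, so $\sigma(i+tq,q)$ does not depend on $t$.
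\end{proof}

\begin{proposition}\label{prop:affine}
$F$ is affine on a large arithmetic progression contained in $S$.
\end{proposition}
\begin{proof}
Let $P$, $n$, and $G$ be as in Lemma \ref{lem:signs}. It suffices to show that $\Delta^2G$ vanishes on $[0,n-3]$. If not then, after possibly replacing $G$ by $-G$, the function $\Delta^2G$ is monotone on this interval with values in $[1,2N]$. Since $\log N$ is small, there are a power of two $g$, a large integer $L$, and an interval $[t_0,t_0+2L]\seq[0,n-3]$ on which $g\leq\Delta^2G<2g$.

For $1\leq j\leq L$, set
\[
Z_j=\{G(t+j)-G(t):t_0\leq t\leq t_0+L/(2j)\}.
\]
These sets are uniformly definable, by \eqref{eq:shift} and the definability of $P$ and $F$. The difference between the terms indexed by $t+1$ and $t$ is
\[
\Delta G(t+j)-\Delta G(t)=\sum_{s=t}^{t+j-1}\Delta^2G(s)\in[gj,2gj).
\]
So $Z_j$ is $gj$-separated, $\diam Z_j\leq gL$, and $|Z_j|\geq L/(2j)$. Let $\eta$ be given by Lemma \ref{lem:sep} for $g$, $L$, and a definable family containing every $Z_j$. Choose $\kappa<\eta$ such that $j:=\lceil T^\kappa\rceil\leq L$. Then $Z_j$ contradicts that lemma.
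\end{proof}

\begin{proof}[Proof of Theorem \ref{A:NIP}]
We may assume $\cF$ is closed under translation. If the theorem fails then, for each $n\geq1$, there are $N_n\geq4$ and an intersection $X_n$ of a member of $\cF$ with $[N_n]^d$ such that $|X_n|>(\ap(X_n)\log N_n)^n$. The ultraproduct is a definable set $\widetilde X\seq[N]^d$ in $\cZ^*$. Set $T=|\widetilde X|$. Then $T$ is infinite, while $\log N$ and the internal quantity $\ap(\widetilde X)$ are small.

Some coordinate projection $X$ of $\widetilde X$ has at least $T^{1/d}$ elements. Apply Proposition \ref{prop:approx} to $X$, and let $F(i)$ be the lexicographically least point of $\widetilde X$ projecting to $\pi_i$. Then $F$ is definable and injective. By Proposition \ref{prop:affine}, its image contains a large arithmetic progression, which is a contradiction.
\end{proof}

\subsection{Consequences and examples}

In this subsection we work in $\cZ$ itself.

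\begin{corollary}\label{cor:NIP}
Let $A\seq\N$ and $f\colon\N\to\Z$ be definable in an NIP expansion of $(\Z,+,<)$.
\begin{enumerate}[$(a)$]
\item If $\ap(A\cap[n])\leq(\log n)^{O(1)}$ then $A(n)\leq(\log n)^{O(1)}$.
\item For each fixed $k$, all but $(\log n)^{O(1)}$ elements of $A\cap[n]$ are the largest term of a $k$-term progression in $A$.
\item If $|f(n)|\leq n^{O(1)}$ then there is $c>0$ such that, for all sufficiently large $n$, $f$ is affine on a progression in $[n]$ of length at least $n^c$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part $(a)$ is immediate from Theorem \ref{A:NIP}. The exceptional elements in $(b)$ form a definable set with no $k$-term progression, so $(a)$ applies. For $(c)$, apply Theorem \ref{A:NIP} to the graphs of the restrictions of $f$ to $[n]$.
\end{proof}

\begin{example}
Consider a progression of squarefree numbers in $[n]$ with difference $q$. The least prime $p$ not dividing $q$ is $O(\log n)$, and the progression has fewer than $p^2$ terms. So if $A$ is any set of squarefree numbers, for instance any set of primes, then either $A(n)\leq(\log n)^{O(1)}$ or $(\Z,+,<,A)$ has the independence property. The same holds for any Sidon set. It also holds for any set of squares, since no four squares lie in arithmetic progression.
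\end{example}

\begin{example}\label{ex:sharp}
The structure $(\Z,+,<,\{3^n:n\in\N\})$ is NIP \cite{LaPo}. For each $m$, it defines the set $A$ of sums of $m$ distinct powers of $3$. By comparing ternary digits, we see that $A$ has no three-term progression, while $A(n)$ has order $(\log n)^m$. So every power of $\log N$ is needed in Theorem \ref{A:NIP}, even within one structure. The sets $[N]^d$ show the same for powers of $\ap(X)$.
\end{example}

\section{Progressions in stable sets}\label{sec:AP}

We now drop the ordering from the language. See \cite[Chapter 1]{Pillay} for the stability theory used below. The assumption $A\seq\N$ enters through the observation that $A^*\cap(s-A^*)$ is both definable and hyperfinite.

\begin{lemma}\label{lem:stab}
Let $Y\seq\Z^*$ be hyperfinite, and suppose the formula $\varphi(x;y)$ expressing $x+y\in Y$ is stable. Let $p$ be a complete $\varphi$-type over $\Z^*$ containing $\varphi(x;0)$. Then no nonzero translation fixes $p$.
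\end{lemma}
\begin{proof}
By definability of types, $E=\{y\in\Z^*:\varphi(x;y)\in p\}$ is definable in $(\Z^*,+,Y)$, and hence internal. We have $0\in E$, and $E\seq Y-Y$ since $p$ is consistent. So $E$ has a greatest element. A translation fixing $p$ fixes $E$, and must therefore be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A:AP}]
Suppose $\ap(A)=\infty$. Then there are $a,q\in\Z^*$, with $q\neq0$, such that $a+jq\in A^*$ for all $j\in\Z$. These points lie in the hyperfinite set $Y=A^*\cap(2a-A^*)$. The formula $\varphi(x;y)$ expressing $x+y\in Y$ is stable, being the conjunction of $x+y\in A^*$ and $(2a-x)+(-y)\in A^*$.

Let $K$ be the space of complete $\varphi$-types over $\Z^*$ containing $\varphi(x;jq)$ for all $j\in\Z$. It is compact and contains the type of $a$, and translation by $q$ acts on it as a homeomorphism. There are only countably many $\varphi$-types over any countable set, so $K$ has no nonempty perfect subset. Hence $K$ has a last nonempty Cantor--Bendixson derivative, which is finite and is permuted by translation by $q$. So some $p\in K$ is fixed by a nonzero multiple of $q$, contradicting Lemma \ref{lem:stab}.

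For the last assertion, apply the first to the given definable subset of $\N$.
\end{proof}

\begin{corollary}\label{cor:both}
If $A\seq\N$, $\cZ_A$ is stable, and $(\Z,+,<,A)$ is NIP, then $A(n)\leq(\log n)^{O(1)}$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{A:AP} with Corollary \ref{cor:NIP}$(a)$.
\end{proof}

\section{Growth of superstable sets}\label{sec:SS}

\subsection{The upper bound}

We use superstability through Shelah's rank $R^\infty$.

\begin{fact}\label{fact:rank}
In a superstable theory, $R^\infty(X)$ is an ordinal for every nonempty definable set $X$. If $X$ is definable over a model $M$, and $X'\seq X$ is a nonempty definable set which forks over $M$, then $R^\infty(X')<R^\infty(X)$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{A:SS}$(a)$]
Suppose there are $C>0$ and finite sets $B_n\seq A$ with $|n(B_n)|<|B_n|^C$ for all $n\geq1$. Then $|B_n|\geq2$, so $|n(B_n)|>n$ and $|B_n|\to\infty$. Let $B\seq A^*$ be the ultraproduct, and set $T=|B|$. Then
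\begin{equation}\label{eq:sumsets}
|k(B)|\leq T^C\quad\text{for all standard }k\geq1.
\end{equation}
We work in $\cZ_A^*$. Call a definable set \emph{heavy} if its intersection with $B$ is large.

There is a heavy hyperfinite set. To see this, fix a standard $k>C+1$. By \eqref{eq:sumsets}, some $s$ is the sum of at least $T^{k-C}$ tuples in $B^k$. All entries of these tuples lie in the definable set
\[
\{x\in A^*:s-x\in(k-1)(A^*)\}\seq[0,s],
\]
which therefore contains at least $T^{1-C/k}$ elements of $B$.

Choose a heavy hyperfinite set $X$ of least $R^\infty$-rank, and a countable model $M\prec\cZ_A^*$ over which $X$ is definable. By Fact \ref{fact:rank}, no heavy subset of $X$ forks over $M$. Let $B'=B\cap X$ and $n=|B'|$. Fix $\epsilon$ with $n\geq T^\epsilon$, and now fix a standard $k\geq2$ with $k>2C/\epsilon$.

\medskip
\noindent\emph{Claim}: There are $a\in B'$ and $b\in(k-1)(B')$ such that every formula in $\tp(a/M,b)$, and every formula in $\tp(a/M,a+b)$, defines a heavy set.

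\noindent\emph{Proof}: List the formulas over $M$ in two variables as $(\varphi_j(x,y))_{j\geq1}$. For standard $m\geq1$ and $e\in\Z^*$, let $E_m(e)$ be the union of those sets $\varphi_j(B',e)$, with $j\leq m$, which have at most $\sqrt n$ elements. Then $|E_m(e)|\leq m\sqrt n$.

Consider tuples $(a_1,\ldots,a_k)\in(B')^k$, and write $s$ for the sum of the tuple. Since $s-a_i$ does not depend on $a_i$, at most $kmn^{k-1/2}$ tuples satisfy $a_i\in E_m(s-a_i)$ for some $i$. By \eqref{eq:sumsets}, at most $n^{C/\epsilon}m^kn^{k/2}$ tuples satisfy $a_i\in E_m(s)$ for all $i$. The sum of these two bounds is less than $n^k$. Taking a tuple of neither kind, and a suitable entry, we obtain $a\in B'$ and $b\in(k-1)(B')$ with
\[
a\notin E_m(b)\cup E_m(a+b).
\]
This condition on $(a,b)$ is internal and becomes stronger as $m$ increases. By $\aleph_1$-saturation, one pair satisfies it for all standard $m$. For this pair, every formula in either type holds of more than $\sqrt n$ elements of $B'$. \hfill$\dashv$
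\medskip

Both types in the claim contain the formula defining $X$, so neither forks over $M$. Also $a\notin M$. Let $p$ and $q$ be the nonforking extensions to $\Z^*$ of $\tp(b/M)$ and $\tp(a+b/M)$, respectively. By symmetry and stationarity, $p$ extends $\tp(b/M,a)$. So the translate $a+p$ extends $\tp(a+b/M,a)$, which does not fork over $M$. Moreover, $a+p$ does not fork over $M\cup\{a\}$. By transitivity and stationarity, $a+p=q$.

Since $p$ and $q$ are definable over $M$, we have $a'+p=q$ for every $a'\in\Z^*$ realizing $\tp(a/M)$. By saturation, there is such an $a'$ different from $a$. So $p$ is fixed by translation by $a-a'\neq0$. But $p$ contains the formula defining the hyperfinite set $(k-1)(X)$, which contradicts Lemma \ref{lem:stab}.

This proves the assertion about sumsets. Applied to $A\cap[n]$, it shows that for each $C$ there is $k$ with $A(n)^C\leq kn$ for all $n$. Hence $A(n)\leq n^{o(1)}$.
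\end{proof}

\subsection{Superstable sets of nearly polynomial growth}

The following is a special case of the theorem of Conant and Laskowski \cite[Section 3]{CoLa} on sets with mutually algebraic induced structure.

\begin{fact}\label{fact:CL}
Let $A\seq\Z$ be infinite. Suppose that, for all integers $c_1,\ldots,c_s,r$, the set of solutions in $A^s$ of $c_1x_1+\cdots+c_sx_s=r$ is definable with parameters in the pure set $(A,=)$. Then $\cZ_A$ is superstable of $U$-rank $\omega$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{A:SS}$(b)$]
We may assume $f(x)\to\infty$. Let $N_n$ be the least $x$ with $f(x)>n-1$. Since $f(x)\leq x^{o(1)}$, we have $\log N_n/\log n\to\infty$. So there is a nondecreasing unbounded sequence $(k_n)_{n\geq1}$ of positive integers such that $(8n)^{k_n}\leq N_n$ for all sufficiently large $n$.

We use a greedy construction. Let $a_n$ be the least positive integer $x$ satisfying no equation
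\[
mx=r\pm a_{i_1}\pm\cdots\pm a_{i_t},
\]
where $1\leq m\leq k_n$, $|r|\leq k_n$, $0\leq t\leq k_n$, and $i_1,\ldots,i_t<n$ need not be distinct. At most $k_n(2k_n+1)(2n-1)^{k_n}<(8n)^{k_n}$ values are excluded. So the $a_n$ are pairwise distinct and $a_n\leq(8n)^{k_n}$. Let $A=\{a_n:n\geq1\}$. If $x$ is sufficiently large and $n=\lceil f(x)\rceil$, then $a_1,\ldots,a_n\leq N_n\leq x$. Hence $A(x)\geq f(x)$.

Suppose $c_1a_{i_1}+\cdots+c_sa_{i_s}=r$, where the coefficients are nonzero and the indices are distinct. If $n$ is the largest index then $k_n<|r|+\sum_j|c_j|$, by construction. So such an equation has only finitely many solutions in $A$ with distinct entries. For a general equation, fix the pattern of equalities among the variables and combine the coefficients of equal variables. The variables with nonzero combined coefficient then have finitely many possible values, and the equation places no condition on the others. Thus Fact \ref{fact:CL} applies.
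\end{proof}

By Theorem \ref{A:AP}, the sets just constructed satisfy $\ap(A)<\infty$. So Theorem \ref{A:NIP} fails for NIP expansions of $(\Z,+)$ without the ordering.

\subsection{Further questions}

In a strictly stable theory, one can minimize a local rank over heavy sets, but the number $k$ of summands in our argument then depends on the formulas chosen. The formula to which Lemma \ref{lem:stab} is applied depends in turn on $k$. We have not been able to remove this circularity.

\begin{question}\label{ques:stable}
Suppose $A\seq\N$ and $\cZ_A$ is stable. Must $A(n)\leq n^{o(1)}$?
\end{question}

Theorem \ref{A:NIP} would also follow from a positive answer to the next question. A \emph{generalized progression of rank $r$} is an affine image of a product of $r$ finite intervals.

\begin{question}
Let $X\seq\Z^d$ be definable in an NIP expansion of $(\Z,+,<)$. Is $X\cap[N]^d$ a union of $(\log N)^{O(1)}$ generalized progressions of bounded rank?
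\end{question}

\end{document}
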